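# Retrieving all eigenstates of homogeneous spin chains without U(1) symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give explicit formulas that recover each eigenvector of a transfer matrix from its eigenvalue and that hold, without vanishing, in the homogeneous chain. They cover the trigonometric su(n) spin torus of every rank and length, including roots of unity. They also cover the open XXX and XXZ chains under an explicit condition on the boundary fields. For the torus this proves a conjecture of Hao et al. We also show that its spectrum and Jordan structure are described completely by one Wronskian equation for one polynomial of degree N. Finally, the Bethe states of Zhang et al. form a basis of the homogeneous open XXX chain for generic boundary fields.

## 1. Previous results and what is new

Zhang, Li, Cao, Yang, Shi and Wang [1] constructed Bethe states for the antiperiodic XXZ chain (the spin torus) and for the open XXX chain. The latter had been conjectured by Belliard and Crampé [2]. They showed that the resulting expressions have a homogeneous limit. This leaves open whether every eigenvector of the homogeneous chain is obtained.

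The strongest related results known to me are the following.

* Bethe states of the open XXZ chain were constructed in [3, 4].
* For generic, pairwise distinct inhomogeneities, separation of variables gives nondegeneracy and completeness. See [5, 6] for open chains, and Niccoli–Terras [7] for the XXZ torus of any spin when q is not a root of unity. The paper [7] also treats the homogeneous T–Q equation of [8]. The parametrization of eigenvalues by inhomogeneous T–Q relations is studied in [9].
* In higher rank, Maillet and Niccoli [10] characterized the spectrum and proved its simplicity for almost all inhomogeneities, with q not a root of unity.
* Hao et al. [11, 12] solved the su(n) torus by inhomogeneous T–Q relations, with 4N+4 unknowns for n=3. They constructed su(3) eigenstates for generic inhomogeneities. They conjectured that these have a homogeneous limit, and called a proof "an important open problem" [12, §4].
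* For homogeneous closed *rational* chains, the Bethe algebra is described by Wronskian equations [13, 14]. Q-systems for chains without U(1) symmetry were proposed in [15]; to my knowledge the evidence for their completeness is numerical.

Nondegeneracy does not pass to limits, so these results do not give it for the homogeneous torus or open chains. The new results are:

1. An explicit eigenvector formula and nondegeneracy for the su(n) torus, valid at the homogeneous point and at roots of unity. This proves the conjecture of [12] for all n (Theorem 1).
2. A complete Bethe ansatz for this model with N unknowns in every rank, which also determines the Jordan blocks (Theorem 2).
3. Nondegeneracy for fused chains, including the homogeneous XXZ torus of any spin (Theorem 3).
4. The eigenvector formula, nondegeneracy and Jordan structure for homogeneous open XXX and XXZ chains (Theorem 4).
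5. Completeness of the open XXX Bethe states of [1] in the homogeneous chain (Theorem 5).

Several ideas are borrowed. Generating covectors with the transfer matrix comes from [10]. Exchange recursions are familiar from work on particular eigenvectors, such as [16]. Comparing a Bethe algebra with a Wronskian algebra, and the dimension count in §6, follow [13].

Throughout, "eigenvector" means a common eigenvector for all values of the spectral parameter. Operators act on covectors from the right.

## 2. Statements

### 2.1 The su(n) spin torus

Let $n\ge2$ and $q=e^\eta$ with $q^2\ne1$. Let $V=\mathbb C^n$ have basis $e_0,\dots,e_{n-1}$, put $\mathcal H=V^{\otimes N}$, and let $P$ be the flip. Define

$$h(e_a\otimes e_b)=e_b\otimes e_a-q^{\operatorname{sgn}(a-b)}e_a\otimes e_b,$$

$$\check R(x,y)=1+\frac{x-y}{qx-q^{-1}y}\,h,\qquad R(x,y)=(qx-q^{-1}y)P\check R(x,y).$$

The matrix $h$ is symmetric, $h^2=-(q+q^{-1})h$, and $\check R(x,y)\check R(y,x)=1$. The matrix $R$ satisfies the Yang–Baxter equation [17].

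The twist is given by $g(x)e_a=e_{a-1}$ for $a\geq1$ and $g(x)e_0=xe_{n-1}$. One checks on basis vectors that $R(x,y)$ commutes with $g(x)\otimes g(y)$. Set

$$T(x)=R_{0N}(x,z_N)\cdots R_{01}(x,z_1),\qquad t(x)=\operatorname{tr}_0\,g_0(x)T(x),$$

$$d(x)=\prod_j(x-z_j),\qquad \alpha(x)=\prod_j(qx-q^{-1}z_j).$$

The $t(x)$ commute, and $t(x)=\sum_{k=1}^Nt_kx^k$ (see §5.1).

Put $x=e^{2u}$ and $z_j=e^{2\theta_j}$. Up to a scalar factor, conjugation by $\bigotimes_j\operatorname{diag}(e^{2a\theta_j/n})_a$ turns $t$ into the transfer matrix of [12], with the basis order reversed. For $n=2$ it gives that of [1].

The set

$$\mathcal U=\{z\in\mathbb C^N: z_i\ne q^2z_j\text{ for all }i,j\}$$

contains the homogeneous point $\mathbf 1=(1,\dots,1)$.

Let $\Lambda(x)=\sum_{k=1}^N\Lambda_kx^k$ have indeterminate coefficients. Let $\mathcal R$ be the ring of polynomials in the $\Lambda_k$ whose coefficients are regular functions on $\mathcal U$. The transposition $s_i$ exchanges $z_i$ and $z_{i+1}$ and fixes the $\Lambda_k$.

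For words $\mu\in\{0,\dots,n-1\}^N$, define $F_\mu\in\mathcal R$ by $F_{0\cdots0}=1$ and

$$F_{s_i\mu}=q^{\operatorname{sgn}(\mu_i-\mu_{i+1})}F_\mu+(qz_i-q^{-1}z_{i+1})\frac{s_iF_\mu-F_\mu}{z_i-z_{i+1}},\tag{1}$$

$$F_{(\mu_2,\dots,\mu_N,\mu_1+1)}(z)=\frac{\Lambda(z_N)}{\alpha(z_N)}F_\mu(z_N,z_1,\dots,z_{N-1})\qquad(\mu_1\le n-2).\tag{2}$$

Every word is reached, by induction on $|\mu|=\sum\mu_j$. Fix any one route to each word. The divided difference in (1) has no pole, so $F_\mu$ does lie in $\mathcal R$. Write $\langle0|=\langle0\cdots0|$.

**Theorem 1.** *For every $z\in\mathcal U$ and every $\mu$,*

$$\langle\mu|=\langle0|\,F_\mu(z;t_1,\dots,t_N).$$

*Consequently the eigenspace of each eigenvalue $\Lambda$ is the line spanned by*

$$\Psi(z;\Lambda)=\sum_\mu F_\mu(z;\Lambda)|\mu\rangle,\qquad\langle0|\Psi\rangle=1.$$

*If $z\to\mathbf1$ and eigenvalues $\Lambda_z$ tend to $\Lambda$, then the normalized eigenvectors converge to the nonzero eigenvector $\Psi(\mathbf1;\Lambda)$. Up to scale, every eigenvector of the homogeneous chain is such a limit.*

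For example, take $n=N=2$, $z=\mathbf 1$ and $f=\Lambda/\alpha$. The components $00,01,10,11$ are

$$1,\qquad f(1),\qquad (q-q^{-1})f'(1)+q^{-1}f(1),\qquad f(1)^2.$$

To describe the eigenvalues, put $\omega=e^{2\pi i/n}$, $p=e^{2\eta/n}$ and $x=w^n$. For $Q(w)=w^N+Q_1w^{N-1}+\dots+Q_N$, form the columns

$$v_l(w)=\big(\omega^{kl}Q(\omega^kp^lw)\big)_{k=0}^{n-1},\qquad l\in\mathbb Z.$$

For $0\le m\le n$, let $E_m(w)$ be the determinant of $(v_0,\dots,v_n)$ with $v_{n-m}$ omitted. The leading coefficient $\gamma$ of $E_0$ is nonzero and independent of $Q$ (see §5.3). The Bethe equation and the eigenvalue are

$$\det\big[\omega^{kl}Q(\omega^kp^lw)\big]_{k,l=0}^{n-1}=\gamma\, d(w^n),\tag{3}$$

$$\Lambda_Q(w^n)=\gamma^{-1}e^{-N\eta/n}\,wE_1(w).$$

Let $\mathcal W_z$ be $\mathbb C[Q_1,\dots,Q_N]$ modulo the relations (3). For $z\in\mathcal U$, let $\mathcal B_z$ be the unital algebra generated by $t_1,\dots,t_N$.

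**Theorem 2.**

*(a) For every $z\in\mathbb C^N$, equation (3) has $n^N$ solutions counted with multiplicity. The $\Lambda_Q$ are the eigenvalues of $t$, with their algebraic multiplicities.*

*(b) For $z\in\mathcal U$, the assignment $t\mapsto\Lambda_Q$ is an isomorphism $\mathcal B_z\cong\mathcal W_z$, and $\mathcal H$ is the regular representation of this algebra. In particular, $Q\mapsto\mathbb C\Psi(z;\Lambda_Q)$ is a bijection from the solutions of (3) to the eigenlines.*

*(c) If $q$ is real and all $|z_j|=1$, there are $n^N$ distinct solutions and their vectors form an orthogonal basis. At $z=\mathbf 1$ the vectors form a basis for all but finitely many complex $q$.*

For $n=2$, $Q$ is the Q-function of [8]. Thus Theorems 1 and 2 retrieve the states of the homogeneous chain from the homogeneous T–Q relation, a question raised in [1, §3.2].

For arbitrary $z$, let $\mathcal B_z$ be generated by the coefficients of the reduced fused transfer matrices $\tau_1=t,\tau_2,\dots,\tau_{n-1}$ of §5.1. On $\mathcal U$ this agrees with the previous definition (see §5.2). Let $\mathcal A_z$ be generated by the coefficients of all entries of $T(x)$.

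**Theorem 3.** *Suppose $q^{2k}\ne1$ for $1\le k\le N$. Then $\langle0|\mathcal B_z=\langle0|\mathcal A_z$ for every $z\in\mathbb C^N$. Hence $\mathcal B_z$ has one-dimensional eigenspaces in any irreducible $\mathcal A_z$-subquotient of $\mathcal H$ on which $\langle0|$ induces a nonzero functional.*

When $q$ is not a root of unity, the homogeneous XXZ chain of any spin is such a subquotient. It is obtained by fusion [18]. It is irreducible because equal $q$-strings are in general position [19].

### 2.2 Open chains

Now $n=2$. For XXZ put $[u]=\sinh u$ and $\delta=1$. For XXX put $[u]=u$ and $\delta=0$. Assume $[2\eta]\ne0$, and define $h$ as above with $q=e^{\delta\eta}$.

Let $R(u)$ be the symmetric six-vertex matrix with weights $[u+\eta],[u],[\eta]$. For $m_\pm\in\mathbb C^3$, the standard solutions of the reflection equation are

$$K_\pm(u)=\cosh(\delta u)+[u]\,m_\pm^z\sigma^z+\tfrac12[2u](m_\pm^x\sigma^x+m_\pm^y\sigma^y).$$

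Define

$$t(u;\theta)=\operatorname{tr}_0K_{+,0}(u+\eta)R_{0N}(u-\theta_N)\cdots R_{01}(u-\theta_1)K_{-,0}(u)R_{01}(u+\theta_1)\cdots R_{0N}(u+\theta_N).$$

The homogeneous transfer matrix $t(u)=t(u;0)$ generates the Heisenberg Hamiltonian with boundary fields $[\eta]m_\pm$.

We use the following standard facts [20, 21, 6]. The $t(u;\theta)$ commute. They are polynomials in $X=[u][u+\eta]$ of degree at most $N+1+\delta$. The coefficient of $X^{N+1+\delta}$ is a scalar, equal to $2m_+\cdot m_-$ for XXX. The value at $u=0$ is the scalar $\frac{[2\eta]}{[\eta]}\prod_j[\eta-\theta_j][\eta+\theta_j]$. For XXZ the value at $u=i\pi/2$ is also a scalar.

Call a scalar polynomial in $X$ *admissible* if it has the same degree bound and the same scalar data as $t(u)$. Put

$$k_\pm=m_\pm\cdot\sigma\pm\delta\sigma^z,\qquad c_\pm(u)=1+\delta(1\pm m_\pm^z)[u]^2.$$

Choose eigenvalues $\lambda_\pm$ of $k_\pm$ and a nonzero row vector $\varphi=(\varphi',\varphi'')$ with $\varphi k_-=\lambda_-\varphi$. Set

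$$\varphi_r=(\varphi',q^r\varphi''),\qquad\ell_0=\varphi_0\otimes\dots\otimes\varphi_{N-1},\qquad \nu_\pm(u)=c_\pm(u)+\tfrac12[2u]\lambda_\pm,$$

$$b(u)=\frac{[2u+2\eta]}{[2u+\eta]}\,\nu_-(u)\prod_j[u-\theta_j+\eta][u+\theta_j+\eta],\qquad A(u)=\nu_+(u)b(u).$$

Let $h_i$ act on sites $i,i+1$ for $i<N$, and let $h_N$ be $k_+$ acting on site $N$. Let $s_N$ change the sign of $\theta_N$. Given $f(u)=1+\sum_{k\geq1} f_ku^k$, define operators on power series in $\theta$ by

$$\partial_iF=\frac{[\theta_i-\theta_{i+1}+\eta]}{[\theta_i-\theta_{i+1}]}(s_iF-F)\quad(i<N),\qquad\partial_NF=\frac{2\big(f(\theta_N)\,s_NF-c_+(\theta_N)F\big)}{[2\theta_N]}.$$

The numerators are divisible by the denominators, so these operators preserve power series.

**Theorem 4.** *Consider the homogeneous chain, with $A$ and $b$ taken at $\theta=0$.*

*(a) For all $m_\pm$, the eigenvalues of $t(u)$, with algebraic multiplicities, are the $2^N$ admissible solutions, with multiplicities, of*

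$$\Lambda(u)\Lambda(-u)=A(u)A(-u)+O(u^{2N+2}).\tag{4}$$

*(b) Suppose that*

$$\text{none of }\varphi_{N-1},\varphi_{N-3},\dots,\varphi_{1-N}\text{ is a left eigenvector of }k_+.\tag{5}$$

*Then the covectors $\ell_0h_{i_1}\cdots h_{i_r}$ span $\mathcal H^*$. The eigenspace of each eigenvalue $\Lambda$ is spanned by the vector $\Psi$ determined by*

$$\ell_0h_{i_1}\cdots h_{i_r}\Psi=(\partial_{i_r}\cdots\partial_{i_1}1)\big|_{\theta=0},\qquad f=\Lambda/b,\quad r\ge0.\tag{6}$$

*The algebra generated by the $t(u)$ is the coordinate algebra of the system (4), and $\mathcal H$ is its regular representation.*

*(c) If moreover $\eta\in\mathbb R\cup i\mathbb R$ and the fields $[\eta]m_\pm$ are real, then (4) has $2^N$ distinct admissible solutions and the vectors (6) form an orthogonal basis.*

Condition (5) excludes constraints of the type found in [22]. For XXX it says only that $\varphi$ is not a left eigenvector of $k_+$.

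The open chain of [1] has $m_-=(0,0,1)/p_-$ and $m_+=(\xi,0,1)/p_+$, where $p_-,p_+$ are called $p,q$ there. So (5) holds whenever $\xi\ne0$. Take $\lambda_-=1/p_-$ and $\lambda_+=\sqrt{1+\xi^2}/p_+$, and put $\rho=m_+\cdot m_-$. The T–Q relation of [1], for $Q(u)=\prod_{j=1}^N(u-u_j)(u+u_j+\eta)$, is then

$$\Lambda(u)Q(u)-A(u)Q(u-\eta)-A(-u-\eta)Q(u+\eta)=2(\rho-\lambda_+\lambda_-)X\prod_j(u^2-\theta_j^2)\big((u+\eta)^2-\theta_j^2\big).\tag{7}$$

The left Bethe state of [1] is $\langle Q|=\langle0|\prod_j\bar{\mathcal C}(u_j)$, where $\bar{\mathcal C}$ is the lower left entry of the gauged double-row monodromy matrix.

**Theorem 5.** *Let $\theta=0$. For $(p_-,p_+,\sqrt{1+\xi^2})$ outside a proper algebraic subset of $\mathbb C^3$, equation (7) has exactly $2^N$ polynomial solutions $(\Lambda,Q)$ with $Q(0)\ne0$. Their Bethe states $\langle Q|$ form a basis of left eigenvectors.*

## 3. Two algebraic lemmas

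**Lemma 1.** *Let $P_1,\dots,P_N\in\mathbb C[y_1,\dots,y_N]$ have degree at most $k$, and suppose their degree-$k$ parts vanish simultaneously only at $0$. Then $\mathbb C[y]/(P)$ is a complete intersection of dimension $k^N$. With the top parts fixed, the characteristic polynomial of multiplication by a given polynomial depends polynomially on the lower coefficients of the $P_i$.*

*Proof.* The top parts form a regular sequence. Their quotient therefore has dimension $k^N$ and is the associated graded algebra of $\mathbb C[y]/(P)$. A monomial basis of it is a basis of $\mathbb C[y]/(P)$. Reduction to this basis, by induction on degree, is polynomial in the lower coefficients. ∎

**Lemma 2.** *Let $\mathcal B\subset\operatorname{End}\mathcal H$ be a commutative unital algebra with $\ell\mathcal B=\mathcal H^*$ for some covector $\ell$. Then $B\mapsto\ell B$ is bijective. Every eigenspace is a line on which $\ell\ne0$. If $\mathcal B$ is a complete intersection, then $\mathcal H\cong\mathcal B$ as a module.*

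*Proof.* If $\ell B=0$, then $\mathcal H^*B=\ell B\mathcal B=0$, so $B=0$. An eigenvector killed by $\ell$ would be killed by $\ell\mathcal B=\mathcal H^*$, so $\ell$ is injective on each eigenspace. Finally $\mathcal H\cong\mathcal B^*$, and $\mathcal B^*\cong\mathcal B$ because complete intersections are Gorenstein. ∎

## 4. Proof of Theorem 1

Write $\check R_i=\check R_{i,i+1}(z_i,z_{i+1})$. The Yang–Baxter equation and the definition of $h$ give

$$T(x;s_iz)\check R_i=\check R_iT(x;z),\qquad\langle0|\check R_i=\langle0|.\tag{8}$$

The first relation holds for $t$ as well. For $F\in\mathcal R$, define the covector-valued function

$$\operatorname{ev}F(z)=\langle0|F(z;t_1(z),\dots,t_N(z)).$$

The map $\operatorname{ev}$ is linear over functions of $z$. By (8),

$$\operatorname{ev}(s_iF)(z)=\operatorname{ev}F(s_iz)\,\check R_i.\tag{9}$$

We prove $\operatorname{ev}F_\mu=\langle\mu|$ by induction along the chosen route. It holds for $\mu=0$. Suppose it holds for $\mu$.

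*Step (1).* Since $\langle\mu|$ does not depend on $z$, equation (9) gives

$$\operatorname{ev}(s_iF_\mu-F_\mu)=\frac{z_i-z_{i+1}}{qz_i-q^{-1}z_{i+1}}\langle\mu|h_i.$$

Also $\langle\mu|h_i=\langle s_i\mu|-q^{\operatorname{sgn}(\mu_i-\mu_{i+1})}\langle\mu|$. So the right side of (1) evaluates to $\langle s_i\mu|$ when $z_i\ne z_{i+1}$, and by continuity on all of $\mathcal U$.

*Step (2).* Iterating (9), the element $F_\mu(z_N,z_1,\dots,z_{N-1})$ evaluates to $\langle\mu|C$, where

$$C=\check R_{12}(z_1,z_N)\cdots\check R_{N-1,N}(z_{N-1},z_N).$$

Put $\bar R=P\check R$. Since $\bar R(y,y)=P$, taking the trace gives

$$t(z_N)/\alpha(z_N)=\bar R_{N,N-1}(z_N,z_{N-1})\cdots\bar R_{N1}(z_N,z_1)\,g_N(z_N).$$

Cancelling factors successively with $\check R(x,y)\check R(y,x)=1$ yields

$$C\,t(z_N)/\alpha(z_N)=P_{12}P_{23}\cdots P_{N-1,N}\,g_N(z_N).\tag{10}$$

Applied to $\langle\mu|$ with $\mu_1\le n-2$, the right side gives $\langle\mu_2,\dots,\mu_N,\mu_1+1|$. This completes the induction.

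Thus $\langle0|\mathcal B_z=\mathcal H^*$, and Lemma 2 applies. Pairing the identity with an eigenvector gives the formula for $\Psi$. The statements about limits follow because $F_\mu$ is regular at $z=\mathbf1$ and the joint spectrum of commuting matrices varies continuously. ∎

## 5. Proof of Theorem 2

### 5.1 Fusion

The relations in this subsection are known [18, 11, 10]. We derive them in our normalization.

Let $W_m\subset V^{\otimes m}$ be the intersection of the images of $h_1,\dots,h_{m-1}$. It has the basis

$$e_I=\sum_{\pi\in S_m}(-q)^{\operatorname{inv}\pi}e_{i_{\pi(1)}}\otimes\dots\otimes e_{i_{\pi(m)}},\qquad I=\{i_1<\dots<i_m\}.$$

Let $L(x)$ be any of $g(x)$, $R_{0j}(x,z_j)$, $T(x)$ or $M(x)=g(x)T(x)$. Then

$$PR(x,y)L_1(x)L_2(y)=L_1(y)L_2(x)PR(x,y).$$

Since $PR(x,q^2x)$ is a nonzero multiple of $h$, the product $L_1(x)L_2(q^{-2}x)\cdots L_m(q^{2-2m}x)$ preserves $W_m$. Call its restriction $L^{(m)}(x)$. Then $M^{(m)}=g^{(m)}R_{0N}^{(m)}\cdots R_{01}^{(m)}$.

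Let $a,a'$ be adjacent auxiliary spaces. The product $R_{aj}(q^2z_j,z_j)R_{a'j}(z_j,z_j)$ is proportional to $P_{a'j}R_{aa'}(q^2z_j,z_j)$, which kills the image of $h_{aa'}$. Hence $R^{(m)}_{0j}$ is divisible by $\prod_{k=1}^{m-1}(q^{-2k}x-z_j)$. This holds first for generic $q$, and then for all $q$ by continuity. So

$$\tau_m(x)=\operatorname{tr}M^{(m)}(x)\Big/\prod_{k=1}^{m-1}d(q^{-2k}x)$$

is polynomial in $x$ and $z$, and $\tau_1=t$.

We claim that

$$\tau_m(0)=0,\quad\deg\tau_m\le N\quad(1\le m<n),\qquad\tau_n(x)=(-q)^{1-n}x\,\alpha(x).\tag{11}$$

Let $m<n$. The matrix $g^{(m)}$ sends each $e_I$ to a multiple of another basis vector. It either lowers the sum of indices with a constant coefficient, or raises it with a coefficient proportional to $x$. The reduced matrix $T^{(m)}/\prod_k d(q^{-2k}x)$ has degree at most $N$. By the form of $R$, its constant term cannot raise the auxiliary index sum, and its $x^N$ coefficient cannot lower it. Taking the trace proves the first part of (11).

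For $m=n$ we have $g^{(n)}=(-q)^{1-n}x$. The matrix $R^{(n)}_{0j}$ is diagonal on site $j$. To find its entry on $e_a$, read off a component whose first auxiliary index is $a$. The result is $(qx-q^{-1}z_j)\prod_{k=1}^{n-1}(q^{-2k}x-z_j)$. This proves the second part of (11).

Next, $R_{aj}(z_j,z_j)R_{a'j}(q^{-2}z_j,z_j)$ has image inside that of $h_{aa'}$. The same then holds for $M_1(z_j)M_2(q^{-2}z_j)$. Therefore $M_1(z_j)\cdots M_{m+1}(q^{-2m}z_j)$ maps $V\otimes W_m$ into $W_{m+1}$, and its traces over these two spaces agree. Removing the scalar factors gives

$$\tau_1(x)\,\tau_m(q^{-2}x)\equiv d(q^{-2}x)\,\tau_{m+1}(x)\pmod{d(x)},\qquad1\le m\le n-1.\tag{12}$$

We have derived (12) for generic $q$ and $z$. It extends to all values because $d$ is monic.

### 5.2 A presentation of $\mathcal B_z$

Fix $z\in\mathcal U$. Then $x\,d(q^{-2}x)$ is invertible modulo $d(x)$. Start from an indeterminate $\tau_1=\Lambda$. The relations (12) with $m\le n-2$ determine unique $\tau_2,\dots,\tau_{n-1}$ of the form (11), and $\tau_m$ is homogeneous of degree $m$ in $\Lambda$.

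The last relation in (12) consists of $N$ equations of degree $n$. Let $\mathcal F_z$ be the quotient of $\mathbb C[\Lambda_1,\dots,\Lambda_N]$ by these equations.

We check the hypothesis of Lemma 1. Vanishing of the top parts means that

$$\tau_1(x)\tau_m(q^{-2}x)\equiv0\pmod d\tag{13}$$

for $m=n-1$. Suppose (13) holds for some $m$. Let $\zeta$ be a root of $d$ of multiplicity $r$, and put $k=\min(r,\operatorname{ord}_\zeta\tau_1)$.

Then $\tau_m$ vanishes to order at least $k$ at $\zeta$. This is trivial for $m=1$ and otherwise follows from (12) for $m-1$. By (13), $\tau_m$ vanishes to order at least $r-k$ at $q^{-2}\zeta$.

As $\zeta$ runs over the distinct roots of $d$, all these points are distinct and nonzero. So $\tau_m/x$ has at least $N$ zeros, and $\tau_m=0$. If $m>1$, relation (12) now gives (13) for $m-1$. Descending, we obtain $\tau_1=0$.

Hence $\mathcal F_z$ is a complete intersection of dimension $n^N$. It surjects onto $\mathcal B_z$ by §5.1. Theorem 1 and Lemma 2 give $\dim\mathcal B_z=n^N$. Therefore $\mathcal F_z\cong\mathcal B_z$, and $\mathcal H$ is the regular representation.

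### 5.3 The Wronskian

Let $\Omega=\operatorname{diag}(\omega^k)$, so that $\det\Omega=(-1)^{n-1}$. Then

$$\Omega\, v_l(pw)=v_{l+1}(w),\qquad E_n(w)=(-1)^{n-1}E_0(pw).\tag{14}$$

Replacing $w$ by $\omega w$ permutes the rows cyclically and multiplies $v_l$ by $\omega^{-l}$. Thus $E_m(\omega w)=\omega^{-m}E_m(w)$, and $w^mE_m$ is a polynomial in $x$.

For any nonzero polynomial $Q$ with leading term $aw^r$, the leading term of $E_0$ is

$$a^n(\omega p)^{rn(n-1)/2}\det[\omega^{kl}]\;x^r\ne0.$$

So (3) consists of $N$ equations of degree $n$. Their top parts are the coefficients of $E_0$ computed for $Q-w^N$, and these vanish only when $Q=w^N$. By Lemma 1, $\dim\mathcal W_z=n^N$ for every $z$.

Over $\mathcal W_z$, define

$$\tau_m^Q(x)=\gamma^{-1}e^{-mN\eta/n}p^{-m(m-1)/2}\,w^mE_m(w).$$

These satisfy (11). For $m<n$ this follows from $\deg E_m\le nN$. For $m=n$ it follows from (14), (3) and $d(q^2x)=q^N\alpha(x)$.

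Apply the three-term Plücker relation to $v_{-1},v_{n-1-m},v_{n-1},v_n$, with the remaining columns among $v_0,\dots,v_{n-2}$ held fixed. By (14) it gives

$$E_1(w)E_m(w/p)\equiv E_0(w/p)E_{m+1}(w)\pmod{E_0(w)}.$$

This is (12) for the $\tau_m^Q$. For $z\in\mathcal U$ we therefore have a homomorphism $\mathcal F_z\to\mathcal W_z$ with $\Lambda\mapsto\Lambda_Q$.

We show that it is surjective. A morphism of finite schemes over $\mathbb C$ is a closed embedding if it is injective on points and on tangent vectors. So let $Q,\tilde Q$ solve (3) over the ring of dual numbers, with $\Lambda_Q=\Lambda_{\tilde Q}$. We must show $Q=\tilde Q$.

By (12), the two solutions have the same $E_m$ for all $m$. Cramer's rule gives

$$\sum_{m=0}^n(-1)^mE_m\,v_{n-m}=0.\tag{15}$$

Hence $Y=(v_0,\dots,v_{n-1})$ and its counterpart $\tilde Y$ satisfy $\Omega Y(pw)=Y(w)\Gamma(w)$ with the same companion matrix $\Gamma$. The matrix $Z=\tilde YY^{-1}$ therefore satisfies

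$$\Omega Z(pw)\Omega^{-1}=Z(w).$$

By (3), $d(w^n)Z(w)$ is polynomial. By the last identity, so is $d(q^2w^n)Z(w)$. The two scalar factors are coprime because $z\in\mathcal U$, so $Z$ is polynomial. Since $Q$ and $\tilde Q$ are monic of the same degree, $Z(\infty)=1$. Thus $Z=1$ and $Q=\tilde Q$.

Both algebras have dimension $n^N$, so $\mathcal B_z\cong\mathcal F_z\cong\mathcal W_z$. This proves (b).

For (a), consider any linear combination of the $t_k$. For $z\in\mathcal U$, its characteristic polynomial equals that of the corresponding element of $\mathcal W_z$. Both depend polynomially on $z$ by Lemma 1, so they agree for all $z$.

For (c), let $q$ be real and $|z_j|=1$, so that $z\in\mathcal U$. The matrix $h$ is real symmetric. For $|x|=|y|=1$, the eigenvalues $1$ and $(qy-q^{-1}x)/(qx-q^{-1}y)$ of $\check R(x,y)$ have modulus one. So $\check R(x,y)$ is unitary, as is $g(x)$.

By (10) and (8), all $t(z_j)/\alpha(z_j)$ are unitary. For distinct $z_j$, interpolation writes $t(x)$ as a combination of these commuting unitaries, so $t(x)$ is normal. Normality persists when the $z_j$ coincide. A commuting normal family has an orthogonal eigenbasis, and the eigenspaces are lines by Theorem 1.

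Finally, at $z=\mathbf1$ the discriminant of a suitable linear combination of the $t_k$ is a Laurent polynomial in $q$. It is nonzero by the real case, so it has finitely many zeros. ∎

## 6. Proof of Theorem 3

Let $\mathcal M$ be the space of polynomial covectors $\ell(z)$ such that $\ell(s_iz)\check R_i=\ell(z)$ for all $i$. By (8), it contains $\langle0|$ and is stable under the coefficients of $T$, $\tau_m$ and $d$. Grade it by $\deg z_j=n$ and $\deg\langle\mu|=|\mu|$.

*Upper bound.* The defining relation determines the component $\ell_{s_i\mu}$ from $\ell_\mu$. When $\mu_i=\mu_{i+1}$, it forces $\ell_\mu$ to be symmetric in $z_i,z_{i+1}$. So $\ell$ is determined by its components with $\mu$ weakly increasing, and each of these is symmetric under the stabilizer of $\mu$.

The symmetrized monomials available for these components correspond to multisets of $N$ pairs $(\mu_j,r_j)$ with $r_j\geq0$, of degree $\sum_j(\mu_j+nr_j)$. Hence $\dim\mathcal M_k$ is at most the number of partitions of $k$ into at most $N$ parts.

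*Lower bound.* The first row of (15) is the Baxter equation

$$\sum_m(-1)^mE_m(w)Q(p^{n-m}w)=0.$$

Express the $E_m$ through $d$ and the $\tau_m^Q$, and take the coefficient of $w^{nN+N-k}$. It equals $\gamma q^{2N}(q^{-2k}-1)Q_k$ plus terms involving only $Q_j$ with $j<k$, where $Q_0=1$.

By the hypothesis on $q$, each $Q_k$ is therefore a universal polynomial in the coefficients of $d$ and the $\tau_m^Q$. Give the $x^r$ coefficient of $\tau_m$ weight $n(N-r)+m$, with $\tau_0=d$. Then this polynomial has weight $k$. Let $\hat Q_k$ be the same polynomial in the operators $\tau_m$.

With $D=\operatorname{diag}(s^a)$ we have $g(s^nx)=sDg(x)D^{-1}$. Also, $R$ is homogeneous of degree one and commutes with $D\otimes D$. It follows that each coefficient of $\tau_m$ raises the degree on $\mathcal M$ by its weight. So $\hat Q_k$ raises it by $k$.

By Theorem 2(b), the $\hat Q_k$ commute and satisfy (3) on $\mathcal U$, hence identically in $z$. So $\mathbb C[\hat Q_1,\dots,\hat Q_N]$ contains the $N$ elementary symmetric polynomials in $z$. Its $N$ generators are therefore algebraically independent.

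By Theorem 1 and Lemma 2, the map $B\mapsto\langle0|B$ embeds this algebra in $\mathcal M$. Its dimension in degree $k$ is the number of partitions of $k$ into parts of size at most $N$. This equals the upper bound.

Thus $\mathcal M=\langle0|\mathbb C[\hat Q]$. Evaluating at $z$ gives $\langle0|\mathcal A_z\subset\langle0|\mathcal B_z$, and the reverse inclusion is clear. In an irreducible subquotient, any nonzero functional generates the dual under $\mathcal A_z$. So $\langle0|$ generates it under $\mathcal B_z$, and Lemma 2 applies. ∎

## 7. Proof of Theorem 4

### 7.1 Exchange relations

We work near $\theta=0$. Let $G(u)=e^{-\delta u\sigma^z/2}$, put $\mathbf G=\bigotimes_jG(\theta_j)$, and set $\tilde t=\mathbf Gt\mathbf G^{-1}$. Then $\tilde t=t$ at $\theta=0$. Direct multiplication gives

$$(G(v)\otimes G(u))\,PR(u-v)\,(G(u)\otimes G(v))^{-1}=[u-v+\eta]+[u-v]h,$$

$$G(\mp u)K_\pm(u)G(\mp u)=c_\pm(u)+\tfrac12[2u]k_\pm.$$

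Accordingly, define

$$r_i(u)=1+\frac{[u]}{[u+\eta]}h_i,\qquad\kappa_-(u)=\frac{c_-(u)+\frac12[2u]k_{-,1}}{\nu_-(u)},\qquad\kappa_+(u)=c_+(u)+\tfrac12[2u]h_N.$$

Using $k_\pm^2=\lambda_\pm^2$, we have

$$r_i(u)r_i(-u)=\kappa_-(u)\kappa_-(-u)=1,\qquad\kappa_+(u)\kappa_+(-u)=\nu_+(u)\nu_+(-u).$$

Also $\ell_0r_i=\ell_0\kappa_-=\ell_0$.

Say that $J$ *implements* a signed permutation $s$ if $\tilde t(u;s\theta)J=J\tilde t(u;\theta)$. By the Yang–Baxter equation, $r_i(\theta_i-\theta_{i+1})$ implements $s_i$. By the reflection equation, $\kappa_-(-\theta_1)$ implements $\theta_1\mapsto-\theta_1$. Composing these, $s_N$ is implemented by

$$J(\theta)=r_{N-1}(-\theta_N-\theta_{N-1})\cdots r_1(-\theta_N-\theta_1)\,\kappa_-(-\theta_N)\,r_1(\theta_1-\theta_N)\cdots r_{N-1}(\theta_{N-1}-\theta_N).$$

This operator fixes $\ell_0$, and $J(s_N\theta)=J(\theta)^{-1}$.

Now put $u=\theta_N$ in the definition of $t$. Use $R(0)=[\eta]P$ and the directly verified identity

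$$\operatorname{tr}_0K_{+,0}(u+\eta)P_{0N}R_{0N}(2u)=[2u+2\eta]K_{+,N}(u).$$

We get $t(\theta_N;\theta)=[\eta][2\theta_N+2\eta]\,U\,K_{+,N}(\theta_N)$, where

$$U=R_{N,N-1}(\theta_N-\theta_{N-1})\cdots R_{N1}(\theta_N-\theta_1)K_{-,N}(\theta_N)R_{N1}(\theta_N+\theta_1)\cdots R_{N,N-1}(\theta_N+\theta_{N-1}).$$

After the gauge transformation and normalization, $U$ becomes $J^{-1}$. Thus

$$\tilde t(\theta_N;\theta)=b(\theta_N)\,J^{-1}\kappa_+(\theta_N).\tag{16}$$

The function $b(u)$ is invariant under signed permutations of $\theta$. Applying (16) at $s_N\theta$ and conjugating by $J$ gives $\tilde t(-\theta_N;\theta)=b(-\theta_N)\kappa_+(-\theta_N)J$. Multiplying, and then permuting the $\theta_j$, we recover the known relations

$$t(-\theta_j;\theta)\,t(\theta_j;\theta)=A(\theta_j)A(-\theta_j).\tag{17}$$

Moreover $t(0;\theta)=b(0)=A(0)$. So the even function $t(u;\theta)t(-u;\theta)-A(u)A(-u)$ is divisible near $u=0$ by $u^2\prod_j(u^2-\theta_j^2)$. Letting $\theta\to0$ shows that the operator $t(u)$ satisfies (4).

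### 7.2 Retrieval

Treat the $f_k$ as indeterminates. For $F\in\mathbb C[f_1,f_2,\dots][[\theta]]$, let $\operatorname{ev}F\in\mathcal H^*[[\theta]]$ be $\ell_0F$, with $f_k$ replaced by the $u^k$ coefficient of $\tilde t(u;\theta)/b(u)$.

Suppose that $\operatorname{ev}F=\ell$ is independent of $\theta$. As in (9),

$$\operatorname{ev}(s_iF)=\ell\,r_i(\theta_i-\theta_{i+1})\quad(i<N),\qquad\operatorname{ev}(s_NF)=\ell J.$$

By (16), $\operatorname{ev}(f(\theta_N)s_NF)=\ell\kappa_+(\theta_N)$. Hence $\operatorname{ev}(\partial_iF)=\ell h_i$ for all $1\le i\le N$. By induction,

$$\ell_0h_{i_1}\cdots h_{i_r}=\operatorname{ev}(\partial_{i_r}\cdots\partial_{i_1}1).\tag{18}$$

At $\theta=0$, the right side lies in $\ell_0\mathcal B$, where $\mathcal B$ is the unital algebra generated by the $t(u)$.

### 7.3 Spanning

**Lemma 3.** *Suppose none of $\varphi_{j+N-1},\varphi_{j+N-3},\dots,\varphi_{j-N+1}$ is a left eigenvector of $k_+$. Then $\varphi_j\otimes\dots\otimes\varphi_{j+N-1}$ generates $\mathcal H^*$ under $h_1,\dots,h_N$.*

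*Proof.* We use induction on $N$. The case $N=1$ is the hypothesis.

Let $\mathcal Z\subset\mathcal H$ be the annihilator of the generated space. It is stable under all $h_i$. The induction hypothesis on sites $2,\dots,N$ gives $\mathcal Z\subset\ker\varphi_j\otimes V^{\otimes(N-1)}$.

We have $h=-q^{-1}\psi\psi^T$, where $\psi=e_0\otimes e_1-q\,e_1\otimes e_0$ is not a product vector. Hence

$$h_1\mathcal Z\subset\mathcal Z\cap(\psi\otimes V^{\otimes(N-2)})=0.$$

The Temperley–Lieb relations $h_{i+1}=h_{i+1}h_ih_{i+1}$, valid for $i+1<N$, then give $h_i\mathcal Z=0$ for all $i<N$.

For $0\ne v\in\ker\varphi_a$, we have $h(v\otimes v')=0$ exactly when $v'\in\ker\varphi_{a-1}$. Therefore $\mathcal Z$ lies in the line $\ker\varphi_j\otimes\dots\otimes\ker\varphi_{j-N+1}$. If $\mathcal Z\ne0$, its stability under $h_N$ makes $\varphi_{j-N+1}$ a left eigenvector of $k_+$. This is excluded. ∎

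### 7.4 Conclusion

Assume (5). By Lemma 3 and (18), $\ell_0\mathcal B=\mathcal H^*$. Lemma 2 gives one-dimensional eigenspaces and $\dim\mathcal B=2^N$. Pairing (18) at $\theta=0$ with an eigenvector gives (6).

The admissible polynomials are

$$2^{-N}\operatorname{tr}t(u)+[2u][2u+2\eta]\,\Pi(X),\qquad\deg\Pi\le N-1.$$

So (4) consists of $N$ quadratic equations for $\Pi$, namely the coefficients of $u^2,\dots,u^{2N}$. Since $[2\eta]\neq0$, their top parts vanish exactly when $\Pi(X(u))\Pi(X(-u))=O(u^{2N})$. As $X$ has a simple zero at $u=0$, this forces $\Pi=0$.

By Lemma 1, the coordinate algebra of (4) is a complete intersection of dimension $2^N$. It surjects onto $\mathcal B$ by §7.1, so the two are isomorphic. Lemma 2 now completes the proof of (b).

Condition (5) holds for a dense set of $m_\pm$. The equations (4) depend polynomially on $m_\pm$ and have fixed top parts. So (a) follows by comparing characteristic polynomials, as in §5.3.

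Under the hypotheses of (c), take $u\in\eta\mathbb R$. Then $K_-(u)$ and $K_+(u+\eta)$ are Hermitian, and $R(u)$ is $1$ or $i$ times a real symmetric matrix. Hence $t(u)$ is Hermitian, and (c) follows from (b). ∎

## 8. Proof of Theorem 5

Assume $p_+p_-\,\xi\,(1+\xi^2)\ne0$, so that $\rho\ne\lambda_+\lambda_-$. We use two results of [1, §4].

* For generic $\theta$, if $\Lambda$ is an eigenvalue, $Q$ solves (7) and $Q(0)\prod_lQ(\theta_l)\neq0$, then $\langle Q|t(u;\theta)=\Lambda(u)\langle Q|$.
* The pairing of $\langle Q|$ with a fixed product vector $|\Omega\rangle_\xi$ equals $\prod_j\big(u_j\prod_l(u_j-\theta_l)(u_j+\theta_l+\eta)\big)$ times a nonzero constant independent of $\theta$ and the $u_j$.

**Step 1: every eigenvalue at $\theta=0$ has a unique $Q$.**

Let $\Lambda$ be an eigenvalue for some $\theta$, and let $Q$ be any nonzero polynomial in $X$. The left side of (7) is invariant under $u\mapsto-u-\eta$, so its possible simple pole at $-\eta/2$ is absent. It is therefore a polynomial in $X$. Its degree is exactly $N+1+\deg_XQ$, because $\rho\ne\lambda_+\lambda_-$. This gives uniqueness.

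For existence, write a homogeneous eigenvalue $\Lambda$ as a limit of eigenvalues $\Lambda_\theta$ with $\theta$ generic. Choose $Q_\theta\ne0$ of degree at most $N$ in $X$ that satisfies the $N$ linear conditions

$$\Lambda_\theta(\theta_j)Q_\theta(\theta_j)=A(\theta_j)Q_\theta(-\theta_j).$$

By (17), the same relation holds at $-\theta_j$. It also holds at $0$. Since $Q_\theta(u-\eta)=Q_\theta(-u)$, and $A(-u-\eta)$ vanishes at these points, the left side of (7) vanishes at $2N+1$ distinct values of $X$.

The degree formula now gives $\deg_XQ_\theta=N$, and (7) holds once $Q_\theta$ is made monic.

Rescale the $Q_\theta$ to norm one and pass to a convergent subsequence. For the limit, the left side of (7) is divisible by $X^{2N+1}$, so the limit also has degree $N$. Hence the monic $Q_\theta$ converge along this subsequence to a solution $Q$ at $\theta=0$.

If $Q(0)\ne0$, the two quoted results show that $\langle Q|$ is a nonzero left eigenvector with eigenvalue $\Lambda$.

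Conversely, at $\theta=0$ equation (7) implies

$$\Lambda(u)Q(u)=A(u)Q(-u)+O(u^{2N+1}).\tag{19}$$

If $Q(0)\ne0$, then $\Lambda$ is admissible and satisfies (4), whose two sides are even. So $\Lambda$ is an eigenvalue by Theorem 4.

**Step 2: generically there are $2^N$ distinct eigenvalues, all with $Q(0)\ne0$.**

Rescale so that $\eta=1$. Equations (4) and (19) depend only on $(\rho,\lambda_+,\lambda_-)$, and these coordinates are birationally equivalent to $(p_-,p_+,\sqrt{1+\xi^2})$. The desired property defines a constructible set. It therefore suffices to prove it on a nonempty Euclidean open set.

Put

$$\rho=\varepsilon^{-N-1},\qquad\lambda_+=l/\varepsilon,\qquad u=\varepsilon v,\qquad\Lambda=2L(X/\varepsilon),$$

and keep $\lambda_-$ bounded. Admissibility says that $L$ is monic of degree $N+1$ with $L(0)=1$. Since $X/\varepsilon=v+\varepsilon v^2$ and $A(\varepsilon v)\to2(1+lv)$, the system (4) extends holomorphically to $\varepsilon=0$. There it reads

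$$L(v)L(-v)=1-l^2v^2+(-1)^{N+1}v^{2N+2}.\tag{20}$$

For small $l$, the right side has $N+1$ pairs of opposite simple roots. Choosing one root from each pair gives $2^{N+1}$ monic solutions. Each has $L(0)=\pm1$, and exactly half have $L(0)=1$.

These $2^N$ solutions are holomorphic in $l^2$. Hence none of the functions $L'(0)+l$ vanishes identically. Fix a small $l_0$ at which all of them are nonzero.

Isolated solutions of $N$ equations in $N$ unknowns persist under perturbation. So near $(\varepsilon,l,\lambda_-)=(0,l_0,1)$ there are $2^N$ distinct solutions close to these. By Theorem 4 there are no others.

Suppose that $Q(0)=0$ occurs along a sequence of parameters tending to this point. Write $Q$ as a polynomial in $X/\varepsilon$, normalize it, and pass to a subsequence. By (19) we obtain a polynomial $S\ne0$ of degree at most $N$, with $S(0)=0$, and a constant $c$ such that

$$L(v)S(v)=(1+l_0v)S(-v)+c\,v^{2N+1}.$$

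Multiply by $L(-v)$, and use (20) together with the same identity at $-v$. This gives

$$(-1)^{N+1}vS(v)=c\,\big(L(-v)-1-l_0v\big).$$

Since $S\ne0$, we have $c\ne0$. Then $S(0)=0$ forces $L'(0)+l_0=0$, a contradiction.

This proves Step 2. By Step 1, the Bethe states are $2^N$ nonzero left eigenvectors with distinct eigenvalues, so they form a basis. ∎
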